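\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\setlist[enumerate,1]{label={\rm (\roman*)},leftmargin=2.5em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fy}{\mathfrak y}
\newcommand{\fS}{\mathfrak S}
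\newcommand{\fG}{\mathfrak G}
\newcommand{\cO}{\mathcal O}
\newcommand{\res}{\mathscr D}
\newcommand{\se}{\subseteq}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Sym}{Sym}

\title{Schubert varieties for orthogonal roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Green and Xu attached a generalized Rothe diagram to each maximum-cardinality
orthogonal subset $R$ of a set of positive roots of type $ADE$. They asked
whether these diagrams are related to Schubert polynomials, as the diagrams of
permutations are. We answer this question by constructing a Schubert variety
$X_R$ for each such set $R$ in their examples. The variety is a Borel-stable
cone in a representation of a reductive group, and the Rothe diagram of $R$
indexes the equations of its tangent space at a distinguished smooth point.
The classes of the $X_R$ satisfy the divided difference recursion, and they
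specialize to products over Rothe diagrams. When the representation is
irreducible, which covers all but four of the examples, we prove that the $X_R$
are normal with rational singularities and that their inclusions recover the
quasiparabolic order.

For permutations and perfect matchings we obtain the usual and the
skew-symmetric matrix Schubert varieties. In most examples of type $E$ the
representation is not spherical and the $X_R$ need not be orbit closures. For
instance, the $2025$ orthogonal bases of type $E_8$ index a family of normal
subvarieties of the Lie algebra, and a family of multiplicity-free
subvarieties of the flag variety.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Phi$ be an irreducible simply-laced root system with Weyl group $W$, and
let $U$ be a set of positive roots. Following Green and Xu \cite{GX}, we write
$\Omega_U$ for the set of orthogonal subsets of $U$ of the largest possible
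size, and for an orthogonal set $R\se U$ we put
\[
\res(R)=\{\al\in U: s_\be(\al)>0\text{ for all }\be\in R\},
\qquad \rho(R)=|\res(R)|.
\]
These are the \emph{generalized Rothe diagram} and the \emph{level} of $R$.
Green and Xu found a list of triples $(W,I,U)$ for which $(\Omega_U,\rho)$ is a
quasiparabolic set, in the sense of Rains and Vazirani \cite{RV}, for the
parabolic subgroup $W_I$. We recall the list in Section \ref{sec:settings} and
call its members \emph{standard triples}. The sets $\Omega_U$ include
permutations, perfect matchings, labelled Fano planes, and the orthogonal
bases of types $E_7$ and $E_8$; see also \cite{GX2}.

For permutations and perfect matchings, the Rothe diagram reflects a piece of
geometry. Its size is the codimension of a matrix Schubert variety, whose
equivariant class is a Schubert polynomial. It is asked in
\cite[Section 1]{GX} whether the other generalized Rothe diagrams have a
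similar connection with Schubert polynomials. The obvious approach does not
work. The classical varieties are closures of orbits of a Borel subgroup, but
in most examples of type $E$ the Borel subgroup has no dense orbit in the
relevant representation, and its orbits are too small to have codimension
$\rho(R)$.

We show that the whole picture nevertheless survives. Let $\fg$ be the complex
simple Lie algebra of type $\Phi$, let $L$ be the Levi subgroup with Weyl group
$W_I$, let $B\se L$ be the Borel subgroup corresponding to the negative roots,
and let $P_s\supseteq B$ be the minimal parabolic subgroup for $s\in I$. Let
$V$ be the $L$-module $\fg$ if $W_I=W$, and $\bigoplus_{\al\in U}\fg_\al$
otherwise. We write $e_\al$ for a root vector, $x_\al$ for the dual
coordinate, and $e_R=\sum_{\be\in R}e_\be$. In Definition \ref{def:X} we
define $X_R$ as the closure of the union of the $B$-translates of an explicit
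linear subspace of $V$.

\begin{theorem}\label{thm:A}
Let $(W,I,U)$ be a standard triple and let $R,R'\in\Omega_U$.
\begin{enumerate}
\item The variety $X_R\se V$ is irreducible of codimension $\rho(R)$. It is
smooth at $e_R$, and its tangent space there is defined by the equations
$x_\al=0$ for $\al\in\res(R)$.
\item If $s\in I$ and $\rho(sR)<\rho(R)$, then $P_sX_R=X_{sR}$ and the map
$P_s\times^BX_R\to X_{sR}$ is birational. Otherwise $P_sX_R=X_R$.
\item If $V$ is irreducible, then $X_R$ is normal and Cohen--Macaulay, with
rational singularities.
\item If $V$ is irreducible, then $X_R\se X_{R'}$ if and only if $R'\le R$ in
the quasiparabolic order.
\end{enumerate}
\end{theorem}

The module $V$ is irreducible for all standard triples except four. For those
four we prove (iii) only on a dense $L$-stable open subset of $V$, and we do
not prove (iv).

We call the torus-equivariant class $\fS_R$ of $X_R$ the \emph{generalized
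Schubert polynomial} of $R$. It is a polynomial in the roots.

\begin{theorem}\label{thm:B}
Let $(W,I,U)$ be a standard triple and let $R\in\Omega_U$.
\begin{enumerate}
\item For $s\in I$, the divided difference $\partial_s\fS_R$ equals $\fS_{sR}$
if $\rho(sR)<\rho(R)$, and is zero otherwise.
\item The polynomial $\fS_R-\prod_{\al\in\res(R)}\al$ is a nonnegative
integer combination of products of roots in $U$. It is zero if $R$ is
$W_I$-maximal, and more generally if the tangent space in Theorem
\ref{thm:A} (i) is $B$-stable.
\item The image of $\fS_R$ in $H^*(L/B)$ is the sum, without multiplicities,
of the Schubert classes $\sigma_w$ such that $\ell(w)=\rho(R)$ and
$\rho(wR)=0$.
\end{enumerate}
\end{theorem}

When $V$ is irreducible we also obtain Grothendieck polynomials and an
analogue of Billey's formula, in which the Rothe diagram plays the role of the
inversion set (Theorem \ref{thm:more}). The main examples are as follows.

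\begin{enumerate}
\item For permutations, the $X_R$ are Fulton's matrix Schubert varieties
\cite{Fulton}, and the $\fS_R$ are double Schubert polynomials \cite{KM}. For
perfect matchings, we recover the skew-symmetric matrix Schubert varieties
\cite{MP} and the polynomials of Wyser and Yong \cite{WY,HMP}.

\item More generally, if $V$ is the abelian nilradical of a parabolic
subalgebra, then $X_R$ is the closure of $Be_R$. Here Theorem \ref{thm:A} is
essentially known. The orbits were parametrized by Panyushev \cite{Pan}, their
dimensions and closure order were found by Gandini and Maffei \cite{GM}, and
singularities of orbit closures of this kind are treated in
\cite{Brion01,AP}.

\item The triples $T(E_6,2)$, $T(E_7,1)$, $T(E_7,2)$, $T(E_8,1)$ and
$T(E_8,8)$ give $30$, $120$, $30$, $240$ and $630$ varieties in the
representations $\bigwedge^3\C^6$, $\C^{32}$, $\bigwedge^3\C^7$, $\C^{64}$ and
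$\C^{56}$, respectively. None of these representations is spherical
\cite{Kac}. The third family is indexed by labelled Fano planes (Example
\ref{exa:fano}).

\item For $U=\Phi_+$ in types $E_7$ and $E_8$, we obtain $135$ and $2025$
subvarieties of the Lie algebra. They give rise to irreducible
multiplicity-free subvarieties of the flag variety, the smallest of which are
regular semisimple Hessenberg varieties of codimensions $14$ and $28$
(Corollary \ref{cor:flag}).
\end{enumerate}

As far as we know, the families in (iii) and (iv) are new. Our proofs treat
all the examples at once. The use of minimal parabolic subgroups is modelled on the
work of Richardson and Springer on symmetric varieties \cite{RS}, and our proof
of normality adapts an induction that Brion used for multiplicity-free orbit
closures \cite{Brion01}. We need substitutes for the finiteness of the set of
orbits, on which those works rely. One is a root-theoretic form of
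Gaussian elimination, whose free parameters record the moduli of the orbits in
$X_R$. Another is a translation symmetry of $X_R$, which lets Brion's
induction run inside a vector space.

Section \ref{sec:roots} isolates the property of orthogonal sets that we use,
and determines how simple reflections change Rothe diagrams. Section
\ref{sec:var} constructs the varieties and proves parts (i) and (ii) of
Theorem \ref{thm:A}, and Section \ref{sec:sing} proves parts (iii) and (iv).
The polynomials are studied in Section \ref{sec:poly}, and Section
\ref{sec:conc} records some open questions.

\section{Orthogonal roots}\label{sec:roots}

\subsection{Notation and standard triples}\label{sec:settings}
We normalize the inner product so that $(\al,\al)=2$ for all roots $\al$. Let
$S$ be the set of simple reflections, and let $\al_s$ be the simple root of
$s\in S$. For $I\se S$, let $\Phi_I$ be the parabolic subsystem and let
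$\Phi_I^+=\Phi_I\cap\Phi_+$. We always work in one of two settings.
\begin{itemize}
\item[(A)] We have $I=S$ and $U=\Phi_+$, the type of $\Phi$ is $D_{2k}$, $E_7$
or $E_8$, and the only orthogonal sets that we consider are orthogonal bases.
\item[(B)] The set $U$ is a $W_I$-stable subset of $\Phi_+\setminus\Phi_I$.
\end{itemize}
In both settings $W_I$ acts on orthogonal subsets of $U$. In setting (A), any
negative root that arises is replaced by its opposite.

Let $T(\Gamma,p)$ be the triple in which $\Phi$ has type $\Gamma$, the set $I$
omits only the $p$th simple reflection in the Bourbaki numbering, and $U$
consists of the positive roots whose $p$th coefficient is odd. The
\emph{standard triples} are the following:
\begin{itemize}
\item the triples $(W,S,\Phi_+)$ of setting (A);
\item $T(A_n,p)$ for all $p$, and $T(D_n,p)$ for $p\le n/2$ or $p\ge n-1$;
\item $T(E_6,p)$ for $p\in\{1,2,6\}$, $T(E_7,p)$ for $p\in\{1,2,5,7\}$, and
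$T(E_8,p)$ for $p\in\{1,2,5,6,8\}$;
\item the permutation triple, in which $\Phi$ has type $D_{2k}$,
$W_I=S_k\times S_k$, and $U=\{\ep_i+\ep_{k+j}:1\le i,j\le k\}$.
\end{itemize}
For each of them, $(\Omega_U,\rho)$ is a quasiparabolic $W_I$-set
\cite[Theorems 3.14 and 4.3, Table 2]{GX}. The quasiparabolic property is used
below only in Section \ref{sec:order} and the results that depend on it.

Let $R\se U$ be orthogonal. The \emph{support} of a root $\al$ is
$\supp(\al)=\{\be\in R:(\al,\be)\ne0\}$. By Bessel's inequality, if
$\al\notin\pm R$ then
\begin{equation}\label{eq:bessel}
|\supp(\al)|\le4,\quad\text{with equality if and only if }\al\in\Span(R).
\end{equation}
We say that $\be\in R$ \emph{attacks} $\al\in U$ if $\be-\al\in\Phi_+$, which
implies that $(\al,\be)=1$. Thus $\res(R)$ consists of the roots of
$U\setminus R$ that are not attacked.

An \emph{ordering functional} is a linear function $\la$ on $\Span(\Phi)$ that
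is positive on $\Phi_+$ and injective on $\Phi$. It is \emph{adapted} to
$s\in S$ if $\al_s$ is the $\la$-smallest positive root. Such functionals exist
for every $s$.

\subsection{Coplanar quadruples}\label{sec:D4}
A four-element subset $Q\se R$ is a \emph{coplanar quadruple} if half its sum
is a root. Any support of size four is coplanar, and
$\Psi_Q=\Phi\cap\Span(Q)$ is then a subsystem of type $D_4$
\cite[Section 2.3]{GX}. Let $a_1,a_2,a_3,c$ be the simple roots of
$\Psi_Q\cap\Phi_+$, where $c$ is the central one, and put
$\eta=c+a_1+a_2+a_3$ and $\zeta=\eta+c$. Then $Q$ is one of the three sets in
Table \ref{tab:D4}. The column $D(Q)$ lists the positive roots of $\Psi_Q$
that neither lie in $Q$ nor are attacked by $Q$, so that
$\res(R)\cap\Psi_Q=U\cap D(Q)$. The last column defines a set $F(Q)$.

\begin{table}[!ht]
\centering
\begin{tabular}{|l|l|c|c|}
\hline
type & $Q$ & $D(Q)$ & $F(Q)$\\
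\hline
alignment & $Q_0=\{a_1,\ a_2,\ a_3,\ \zeta\}$ & $\emptyset$ & $\emptyset$\\
crossing & $Q_1=\{c+a_1,\ c+a_2,\ c+a_3,\ \eta\}$ & $\{\zeta\}$ & $\{c\}$\\
nesting & $Q_2=\{c,\ \eta-a_1,\ \eta-a_2,\ \eta-a_3\}$ & $\{\zeta,\eta\}$ &
$\{a_i,\ c+a_i: 1\le i\le3\}$\\
\hline
\end{tabular}
\caption{The three types of coplanar quadruple}\label{tab:D4}
\end{table}

The reflection $s_c$ interchanges $Q_0$ and $Q_1$, and each $s_{a_i}$
interchanges $Q_1$ and $Q_2$. Every root of $F(Q)$ is attacked by $Q$.

\begin{lemma}\label{lem:D4}
Let $\be$ be the largest element of $Q$ for some ordering functional. If $\al$
is a positive root of $\Psi_Q$ and $(\al,\be)<0$, then $\al\in F(Q)$.
\end{lemma}

\begin{proof}
The root $\be$ is $\zeta$, $\eta$ or $\eta-a_i$, according to the type of $Q$.
The positive roots having negative product with it form the sets $\emptyset$,
$\{c\}$ and $\{a_i,c+a_i\}$, respectively.
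\end{proof}

\subsection{Tight sets}
The next definition gives the only property of $R$ that the construction
needs.

\begin{defn}
An orthogonal set $R\se U$ is \emph{tight} if every root of $U$ that has
negative inner product with some element of $R$ lies in $\Span(R)$.
\end{defn}

Orthogonal bases are tight, so $W_I$ preserves tightness in both settings.

\begin{lemma}\label{lem:tight}
For a standard triple, every $R\in\Omega_U$ is tight.
\end{lemma}

\begin{proof}
In setting (A), and for $T(E_7,p)$ with $p\in\{2,5\}$ and $T(E_8,p)$ with
$p\in\{1,2,5,6\}$, the set $R$ is a basis \cite[Tables 1 and 2]{GX}. If no sum
of two roots of $U$ is a root, there is nothing to prove. This covers type
$A$, the permutation triple, $T(D_n,p)$ for $p\in\{1,n-1,n\}$, $T(E_6,1)$,
$T(E_6,6)$ and $T(E_7,7)$.

For $T(E_6,2)$, $T(E_7,1)$ and $T(E_8,8)$ we have $|R|=4$ and
$U=\{\al:(\al,\theta)=1\}$, where $\theta$ is the highest root. Then
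$\theta\in\Span(R)$ by \eqref{eq:bessel}. If $\al\in U$ and $\be\in R$ satisfy
$(\al,\be)<0$, then $\al+\be=\theta$, so $\al\in\Span(R)$.

For $T(D_n,p)$ with $2\le p\le n/2$, we have
$U=\{\ep_i\pm\ep_j:i\le p<j\}$ and $R=\{\ep_i\pm\ep_{\pi(i)}:i\le p\}$ for an
injection $\pi$. A root $\ep_i\pm\ep_j$ having negative product with an element
of $R$ has $j$ in the image of $\pi$, so it lies in $\Span(R)$.
\end{proof}

\subsection{Ascents and descents}
We call $s\in I$ a \emph{descent} of $R$ if $\rho(sR)<\rho(R)$, and an
\emph{ascent} if $\rho(sR)>\rho(R)$.

\begin{lemma}\label{lem:descent}
Let $R$ be tight and let $s\in I$.
\begin{enumerate}
\item If $\al_s$ lies in $R$ or is orthogonal to $R$, then $sR=R$ and
$s\res(R)=\res(R)$. In all other cases, $\rho(sR)=\rho(R)\pm1$.
\item Suppose that $s$ is a descent. Let $\la$ be adapted to $s$, and let
$\be$ be the $\la$-largest element of $\supp(\al_s)$. Then $(\be,\al_s)=-1$ and
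$\res(R)=s\res(sR)\sqcup\{\be+\al_s\}$.
\item If $s$ is a descent and $\al_s\in\Psi_Q$ for a coplanar quadruple
$Q\se R$, then $(Q,\al_s)$ is $(Q_1,c)$ or $(Q_2,a_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\al\in U\setminus\{\al_s\}$ we have $s\al\in U$ and
$s_{s\be}(s\al)=s(s_\be\al)$. Therefore
\begin{equation}\label{eq:transport}
\al\in\res(R)\iff s\al\in\res(sR),\qquad
\text{unless $s_\be\al=\pm\al_s$ for some $\be\in R$.}
\end{equation}
If $\al_s$ lies in $R$ or is orthogonal to $R$, then each $s_\be$ preserves
$\{\pm\al_s\}$ and $\al_s\notin\res(R)$. This proves the first assertion of
(i). Otherwise, the exceptional roots $\al$ in \eqref{eq:transport} are the
roots $s\be$ with $\be\in\supp(\al_s)$. We treat the possible supports in turn.

Suppose that $Q=\supp(\al_s)$ has four elements. Then $\al_s$ is a simple root
of $\Psi_Q$, and all the exceptional roots lie in $\Psi_Q$. After interchanging
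$R$ and $sR$ if necessary, the pair $(Q,\al_s)$ is $(Q_1,c)$ or $(Q_2,a_i)$. In
the first case $\zeta\in sQ\se U$, so Table \ref{tab:D4} gives
$\res(R)=s\res(sR)\sqcup\{\zeta\}$, and we have $\be=\eta$. In the second case
$\eta\in sQ\se U$ and $s\zeta=\zeta$, so $\res(R)=s\res(sR)\sqcup\{\eta\}$. Here
$\be=\eta-a_i$ because $\la$ is adapted to $s$. All the assertions follow in
this case.

Suppose that the support is smaller, so that we are in setting (B). For
$\be\in\supp(\al_s)$, the root $s\be\in U$ is not in $\Span(R)$. Since
$(s\be,\be')=-(\be,\al_s)(\be',\al_s)$ for $\be'\in R\setminus\{\be\}$,
tightness shows that any two elements of $\supp(\al_s)$ have products of
opposite signs with $\al_s$. In particular there are at most two.

If $\supp(\al_s)=\{\be\}$, we may assume that $(\be,\al_s)=-1$ by interchanging
$R$ and $sR$. Then $s\be=\be+\al_s$ lies in $\res(R)$, while $\be\notin\res(sR)$
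because $s\be$ attacks it. This gives (i) and (ii).

Finally, let $\supp(\al_s)=\{\be,\be'\}$ with $(\be,\al_s)=-1$ and
$(\be',\al_s)=1$. Interchanging $R$ and $sR$ negates the root
$\mu=\be+\al_s-\be'$, so we may assume that $\mu>0$. Then $s\be\in\res(R)$, the
root $s\be'$ is attacked by $\be'\in R$, and both $\be$ and $\be'$ are attacked
by $s\be\in sR$. Hence $\res(R)=s\res(sR)\sqcup\{\be+\al_s\}$. Since
$\mu\ne\al_s$, we also have $\la(\be)-\la(\be')=\la(\mu)-\la(\al_s)>0$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $R$ be tight, and suppose that $s\in I$ is not an ascent of $R$. If
$\al\in\res(R)$ and $(\al,\al_s)=-1$, then $\al+\al_s\in\res(R)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:descent} (i) we may assume that $s$ is a descent. Choose
$\la$ and $\be$ as in part (ii) of that lemma, and suppose that
$\mu=\al+\al_s$ is not in $\res(R)$. We have $\mu\notin R$, since $\mu$ would
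then attack $\al$. So $\mu$ is attacked.

Let $\be'\in R$ attack $\mu$. Then $\la(\be')>\la(\al)$ and $\be'$ does not
attack $\al$, so $(\al,\be')\neq1$. Thus $(\al,\be')=0$ and $(\al_s,\be')=1$.
It follows that $\la(\be)>\la(\be')>\la(\al)$, and so $(\al,\be)\ne1$. Also
$(\al,\be)\ne-1$, since otherwise $(\mu,\be)=-2$. We conclude that
$(\al,\be)=0$ and $(\mu,\be)=-1$.

We claim that $\be'$ is the only root attacking $\mu$. If there were another,
then $\supp(\al_s)$ would contain three roots orthogonal to $\al$. It would
then have size four by the proof of Lemma \ref{lem:descent}, and
$(\al,\al_s)=\frac12\sum_{\ga\in R}(\al,\ga)(\al_s,\ga)$ would have absolute
value at most $\frac12$, which is false.

By tightness, $2\mu=\be'-\be+\ep_3\be_3+\ep_4\be_4$ for some
$\be_3,\be_4\in R$ and signs $\ep_3,\ep_4$. Since $\be_3$ and $\be_4$ do not
attack $\mu$, we have $\ep_i\la(\be_i)<\la(\mu)$ for $i=3,4$. Together with
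$\la(\be')<\la(\be)$, this gives $2\la(\mu)<2\la(\mu)$, a contradiction.
\end{proof}

\section{Generalized matrix Schubert varieties}\label{sec:var}

\subsection{Key definitions}
Let $G$ be the simply connected complex group of type $\Phi$, with maximal
torus $T$, and let $L$, $B$ and $P_s$ be as in the introduction. Let
$G_s\cong SL_2$ be the subgroup with roots $\pm\al_s$, and let $\dot s\in G_s$
represent $s$. In setting (A), put $V=\fg$ and $V_0=\fb$, the Lie algebra of
$B$. In setting (B), put $V=\bigoplus_{\al\in U}\fg_\al$ and $V_0=0$. In both
cases $V$ is an $L$-module, $V_0$ is $B$-stable, and
$V=V_0\oplus\bigoplus_{\al\in U}\fg_\al$.

\begin{defn}\label{def:X}
Let $R$ be tight. Let $F(R)$ be the set of roots $\al\in U$ such that either
\begin{itemize}
\item[(F1)] $\al\in F(Q)$ for some coplanar quadruple $Q\se R$, or
\item[(F2)] $\al$ is attacked by some $\be\in R$ with $\be-\al\notin\Phi_I$.
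\end{itemize}
Define
\[
E_R=V_0\oplus\bigoplus_{\al\in R\cup F(R)}\fg_\al,\qquad
H_R=V_0\oplus\bigoplus_{\al\in U\setminus\res(R)}\fg_\al,\qquad
X_R=\overline{B\cdot E_R}.
\]
We call $X_R$ the \emph{generalized matrix Schubert variety} of $R$.
\end{defn}

The variety $X_R$ is irreducible and $B$-stable. Every root of $F(R)$ is
attacked, so $E_R\se H_R$.

\begin{lemma}\label{lem:E}
Let $R$ be tight and let $s\in I$.
\begin{enumerate}
\item If $sR=R$, then $E_R$ is $G_s$-stable.
\item If $s$ is a descent of $R$, then $E_{sR}\se\dot sE_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The roots satisfying (F2) occur only in setting (B), and $s$ carries those for
$R$ to those for $sR$. If $Q\se R$ is coplanar and $\al_s\notin\Psi_Q$, then
$s$ maps the positive roots of $\Psi_Q$ to those of $\Psi_{sQ}$, so
$F(sQ)=sF(Q)$. It remains to consider $V_0$ and the quadruples $Q$ with
$\al_s\in\Psi_Q$.

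In (i), such a $Q$ contains $\al_s$, so $(Q,\al_s)$ is $(Q_0,a_i)$ or
$(Q_2,c)$. In both cases $F(Q)$ is $s$-stable. Hence the set of weights of
$E_R$ is $s$-stable. In setting (B) this proves (i), because $\al_s$-strings in
$U$ have at most two elements. In setting (A) we have $\al_s\in R$, so $E_R$
contains the Cartan subalgebra and $\fg_{\pm\al_s}$, and (i) follows in the
same way.

In (ii), Lemma \ref{lem:descent} (iii) shows that either $F(sQ)=\emptyset$, or
$F(sQ)=\{c\}$ and $sc=c+a_i\in F(Q)$. In setting (A) we must also check that
$\dot s^{-1}\fb\se E_R$, which amounts to $\al_s\in F(R)$. This holds because
$c\in F(Q_1)$ and $a_i\in F(Q_2)$.
\end{proof}

\subsection{Gaussian elimination}\label{sec:elim}
Fix a tight set $R$ and an ordering functional $\la$, and list $R$ as
$\be_1,\dots,\be_k$ in decreasing order of $\la$. If $\al\in U\setminus R$ is
not orthogonal to $R$, its \emph{pivot} is the first root $\be_j$ in its
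support. We call $\al$
\begin{itemize}
\item \emph{cleared} if $\be_j-\al\in\Phi_I^+$;
\item \emph{free} if $(\al,\be_j)=-1$ or $\be_j-\al\in\Phi_+\setminus\Phi_I$.
\end{itemize}

\begin{lemma}\label{lem:partition}
Every free root lies in $F(R)$. The set $U$ is the disjoint union of $R$,
$\res(R)$, the cleared roots and the free roots.
\end{lemma}

\begin{proof}
If $(\al,\be_j)=-1$, then $Q=\supp(\al)$ is coplanar by tightness, and
$\al\in F(Q)$ by Lemma \ref{lem:D4}. The other free roots satisfy (F2). In
particular, all cleared and free roots are attacked. Any other root
$\al\in U\setminus R$ is either orthogonal to $R$ or $\la$-larger than every
root in its support, so it lies in $\res(R)$.
\end{proof}

Let $E^\la\se E_R$ be the sum of $V_0$ and the root spaces of $R$ and of the
free roots, and let $E^\la_\circ$ be its open subset where $x_\be\ne0$ for all
$\be\in R$. The cleared roots with pivot $\be_j$ are the roots $\be_j-\ga$ with
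$\ga$ in the set
\[
\Gamma_j=\{\ga\in\Phi_I^+:\ \be_j-\ga\in U,\ (\ga,\be_i)=0\text{ for all }i<j\}.
\]
Put $\fy_j=\bigoplus_{\ga\in\Gamma_j}\fg_{-\ga}\se\fb$, and define
\[
\varphi:\fy_1\times\dots\times\fy_k\times E^\la_\circ\to V,\qquad
\varphi(y_1,\dots,y_k,v)=\exp(y_1)\cdots\exp(y_k)\,v.
\]
We denote the image of $\varphi$ by $C^\la$. It is contained in $X_R$.

We invert $\varphi$ as follows. For $x\in V$ with $x_{\be_j}\ne0$, let $Y_j(x)$
be the unique element of $\fy_j$ such that $x_{\be_j}[Y_j(x),e_{\be_j}]$ is the
component of $x$ in $\bigoplus_{\ga\in\Gamma_j}\fg_{\be_j-\ga}$. Put
\[
x^{(1)}=x,\qquad x^{(j+1)}=\exp\bigl(-Y_j(x^{(j)})\bigr)\,x^{(j)},
\]
and let $O^\la\se V$ be the open set on which $x^{(k+1)}$ is defined. For
matrices, the passage from $x^{(j)}$ to $x^{(j+1)}$ is the formation of a Schur
complement.

\begin{prop}\label{prop:elim}
\begin{enumerate}
\item The map $\varphi$ is an isomorphism onto a closed subvariety $C^\la$ of
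$O^\la$. This subvariety has codimension $\rho(R)$, it contains $e_R$, and its
tangent space at $e_R$ is $H_R$.
\item Let $\ga\in\Phi_I^+$ be orthogonal to $\be_1,\dots,\be_{j-1}$, with
$\be_j+\ga\in U$. Then $x^{(j)}_{\be_j+\ga}=0$ and $x^{(j)}_{\be_j}\neq0$ for
all $x\in C^\la$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V_{j,m}$ be the sum of the weight spaces of $V$ whose weights are
orthogonal to $\be_1,\dots,\be_{j-1}$ and have product $m$ with $\be_j$. Then
$V_{j,2}=\C e_{\be_j}$, and $V_{j,m}=0$ for $m>2$. For $i>j$, the space $\fy_i$
commutes with the coroots of $\be_1,\dots,\be_j$ and kills $e_{\be_j}$. The
space $\fy_j$ commutes with the first $j-1$ of these coroots and maps $V_{j,m}$
to $V_{j,m-1}$. In particular, $\exp(\fy_i)$ preserves the coordinate
$x_{\be_j}$ for all $i\ge j$.

Let $N_j$ be the sum of $V_0$ and the spaces $\fg_\al$ with $\al\in U$ and
$\al-\be_j\notin\Z\Phi_I$. This subspace is $B$-stable. Fix
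$(y_1,\dots,y_k,v)$ in the domain of $\varphi$, and put
$z_j=\exp(y_j)\cdots\exp(y_k)v$. By the definition of free roots, the component
of $v$ in $V_{j,1}$ lies in $N_j$, so the same is true for $z_{j+1}$. Hence the
component of $z_j$ in $V_{j,1}$ lies in
\begin{equation}\label{eq:component}
v_{\be_j}[y_j,e_{\be_j}]+N_j,
\end{equation}
and $(z_j)_{\be_j}=v_{\be_j}\neq0$. No root of $U$ of the form $\be_j\pm\ga$
with $\ga\in\Phi_I$ is a weight of $N_j$. It follows that $Y_j(z_j)=y_j$. By
induction on $j$, the point $x=z_1$ lies in $O^\la$ and satisfies
$x^{(j)}=z_j$. Part (ii) now follows from \eqref{eq:component}.

We have shown that the morphism
$x\mapsto(Y_1(x^{(1)}),\dots,Y_k(x^{(k)}),x^{(k+1)})$ on $O^\la$ is a left
inverse of $\varphi$. The coordinates of $x^{(k+1)}$ indexed by $R$ are nonzero
on $O^\la$, so $C^\la=\{x\in O^\la:x^{(k+1)}\in E^\la\}$, which is closed in
$O^\la$. Its codimension is $\rho(R)$ by Lemma \ref{lem:partition}. Its tangent
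space at $e_R=\varphi(0,\dots,0,e_R)$ is $E^\la+\sum_j[\fy_j,e_R]$. This lies in
$H_R$, because a root $\be-\ga\in U$ with $\be\in R$ and $\ga\in\Phi_+$ is
attacked. The two spaces have the same dimension, so they are equal.
\end{proof}

\subsection{The action of minimal parabolic subgroups}
By Lemma \ref{lem:tight}, the next theorem contains parts (i) and (ii) of
Theorem \ref{thm:A}.

\begin{theorem}\label{thm:main}
Let $R$ be tight.
\begin{enumerate}
\item The variety $X_R$ has codimension $\rho(R)$, and $X_R\cap O^\la=C^\la$
for every ordering functional $\la$. In particular, $X_R$ is smooth at $e_R$
with tangent space $H_R$.
\item If $H_R$ is $B$-stable, then $X_R=H_R$. This is the case whenever $R$ has
no ascents.
\item If $s$ is a descent of $R$, then $P_sX_R=X_{sR}$ and the map
$P_s\times^BX_R\to X_{sR}$ is birational. For all other $s\in I$, we have
$P_sX_R=X_R$.
\end{enumerate}
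\end{theorem}

\begin{proof}
Since $C^\la\se X_R$, we have $\dim X_R\ge\dim V-\rho(R)$. If $H_R$ is
$B$-stable then $X_R\se H_R$, and equality follows. If $R$ has no ascents, then
Lemma \ref{lem:upper} shows that $H_R$ is stable under $e_{-\al_s}$ for all
$s\in I$, and so under $B$. This proves (ii).

The set $P_sX_R$ is closed, irreducible and $B$-stable, of dimension at most
$\dim X_R+1$. If $s$ is a descent of $R$, then Lemma \ref{lem:E} (ii) gives
\begin{equation}\label{eq:incl}
X_{sR}\se P_sX_R.
\end{equation}
We prove that $\dim X_R=\dim V-\rho(R)$ by descending induction on the level.
If $R$ has no ascents, this follows from (ii). If $s$ is an ascent, then it is
a descent of $sR$, so $X_R\se P_sX_{sR}$ by \eqref{eq:incl}. Therefore
$\dim X_R\le\dim V-\rho(sR)+1=\dim V-\rho(R)$, as required. It follows that
$X_R$ is the closure of $C^\la$, and Proposition \ref{prop:elim} (i) completes
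the proof of (i).

Comparing dimensions now shows that \eqref{eq:incl} is an equality. If $s$ is
an ascent of $R$, it follows that $X_R=P_sX_{sR}$ is $P_s$-stable. If $sR=R$,
then $BE_R=BG_sE_R=P_sE_R$ by Lemma \ref{lem:E} (i), and $X_R$ is again
$P_s$-stable.

It remains to prove birationality for a descent $s$. Choose $\la$ adapted to
$s$, and let $\be_m$ be the pivot of $\al_s$, meaning the first element of $R$
not orthogonal to it. By Lemma \ref{lem:descent} (ii),
$\delta=\be_m+\al_s$ is a root of $U$. For $j<m$, the group $G_s$ fixes the
vector $e_{\be_j}$ and the coordinate $x_{\be_j}$, and $s$ permutes $\Gamma_j$.
Thus $\fy_j$ is a $G_s$-module, and the projection of $V$ onto
$\bigoplus_{\ga\in\Gamma_j}\fg_{\be_j-\ga}$ is $G_s$-equivariant. It follows
that $Y_j$ is $G_s$-equivariant. Hence $x\mapsto x^{(m)}$ is a
$G_s$-equivariant morphism on a $G_s$-stable open set containing $C^\la$.

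Let $f(x)$ be the projection of $x^{(m)}$ to the two-dimensional $G_s$-module
$\fg_\delta\oplus\fg_{\be_m}$. For $x\in C^\la$, the vector $f(x)$ spans
$\fg_{\be_m}$ by Proposition \ref{prop:elim} (ii). The stabilizer of this line
in $G_s$ is $B\cap G_s$. So for $g\in G_s$ and $x\in C^\la$, the line spanned by
$f(gx)$ determines the coset $gB$. The map $P_s\times^BX_R\to X_{sR}$ is
therefore injective on the image of $G_s\times C^\la$, which is open and dense.
It follows that the map is birational.
\end{proof}

\subsection{Examples}

\begin{exa}\label{exa:classical}
Suppose that $V$ is irreducible in setting (B) and that no sum of two roots of
$U$ is a root. Then $F(R)$ is empty, so $X_R=\overline{Be_R}$. For the
permutation triple, $V$ is the space of $k\times k$ matrices, $e_R$ is a
permutation matrix, and $B$ acts by adding rows downwards and columns to the
right. Thus $X_R$ is a matrix Schubert variety. For $T(D_{2k},2k)$ we obtain
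the skew-symmetric analogues in the same way.
\end{exa}

\begin{exa}\label{exa:fano}
For $T(E_7,2)$ we have $V=\bigwedge^3\C^7$. The roots of $U$ are the triples
$ijk$, with weights $t_i+t_j+t_k$, and $\Omega_U$ is the set of $30$ labelled
Fano planes. By \cite[Section 4.2]{GX}, the maximal plane and its diagram are
\[
R=\{123,145,167,246,257,347,356\},\qquad
\res(R)=\{267,357,367,456,457,467,567\},
\]
and $X_R$ is the linear space on which these seven coordinates vanish. The
transpositions $(12)$ and $(56)$ send $R$ to the same plane, so Theorem
\ref{thm:main} says that two different parabolic subgroups sweep $X_R$ out to
the same variety. Indeed, each gives the subspace on which the last six
coordinates vanish.

The plane $R'=\{126,137,145,235,247,346,567\}$ has $\res(R')=\{347\}$. One step
of elimination, with pivot $567$, shows that $X_{R'}$ is the Pfaffian quadric
\[
x_{347}x_{567}-x_{357}x_{467}+x_{367}x_{457}=0.
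\]
Since $\dim B=28$ and $\dim V=35$, only the maximal plane can give a variety
with a dense $B$-orbit.
\end{exa}

\section{Singularities and inclusions}\label{sec:sing}

From now on, $(W,I,U)$ is a standard triple and $R\in\Omega_U$. The roots with
a fixed positive $p$th coefficient span an irreducible $L$-module \cite{ABS}.
It follows that $V$ is irreducible except for
\begin{equation}\label{eq:four}
T(E_7,5),\quad T(E_8,2),\quad T(E_8,5),\quad T(E_8,6).
\end{equation}
If $V$ is irreducible, then any two roots of $U$ differ by an element of
$\Z\Phi_I$, so no root satisfies (F2).

\subsection{A translation symmetry}

\begin{lemma}\label{lem:translate}
If $V$ is irreducible, then there is a nonzero vector $e\in V$ such that
$X_R+\C e=X_R$.
\end{lemma}

\begin{proof}
In setting (A) we may take any nonzero $e\in V_0$. In setting (B), let $\al_0$
be the lowest weight of $V$ and let $e=e_{\al_0}$. Use the notation of Section
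\ref{sec:elim}. The line $\C e$ is $B$-stable and $BE^\la_\circ$ is dense in
$X_R$, so it is enough to show that $v+te\in BE^\la$ for all $v\in E^\la_\circ$
and $t\in\C$.

This is clear if $\al_0$ lies in $R$ or is free. Since $R$ has maximum
cardinality, $\al_0$ is not orthogonal to $R$, and since $\al_0$ is the
$\la$-smallest root of $U$, the only other possibility is that it is cleared.
Write $\al_0=\be_j-\ga$ with $\ga\in\Gamma_j$. For $u\in\C$ we have
\[
\exp(ue_{-\ga})(v+te)=v+te+u[e_{-\ga},v].
\]
The coefficient of $e$ in $[e_{-\ga},v]$ is a nonzero multiple of $v_{\be_j}$,
so we can choose $u$ to make the coefficient of $e$ on the right vanish. It
remains to show that the other terms of $[e_{-\ga},v]$ lie in $E^\la$.

Such a term has weight $\al-\ga\in U$, where $\al\ne\be_j$ lies in $R$ or is
free. We have $\la(\al-\ga)>\la(\al_0)$, so $\la(\al)>\la(\be_j)$. The roots
$\be_i$ with $i<j$ are orthogonal to $\ga$, so $\al\notin R$. Thus $\al$ is
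free. It is attacked by a root of $R$, which must precede $\be_j$, so its pivot
$\be_i$ has $i<j$. As no root satisfies (F2), we have $(\al,\be_i)=-1$. The
root $\al-\ga$ has the same products as $\al$ with $\be_1,\dots,\be_{j-1}$, so
it is also free.
\end{proof}

\begin{cor}\label{cor:empty}
Suppose that $V$ is irreducible, and let $N\ne V$ be an $L$-stable closed
subset of $V$. If $N+\C e=N$ for some $e\neq0$, then $N$ is empty.
\end{cor}

\begin{proof}
The vectors $e$ with $N+\C e=N$ form a nonzero $L$-submodule of $V$.
\end{proof}

\subsection{Normality}
If $V$ is irreducible, put $V'=V$. In the cases \eqref{eq:four}, let $V'$ be
the set of $v\in V$ such that $Lv\not\se X_R$ for every $R\in\Omega_U$ of
positive level. This is a dense $L$-stable open subset of $V$. Put
$X'_R=X_R\cap V'$. The next theorem contains Theorem \ref{thm:A} (iii).

\begin{theorem}\label{thm:normal}
Each $X'_R$ is normal and Cohen--Macaulay, with rational singularities. If $s$
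is a descent of $R$, then the map $f:Z=P_s\times^BX'_R\to X'_{sR}$ satisfies
$Rf_*\cO_Z=\cO_{X'_{sR}}$, and in particular its fibres are connected.
\end{theorem}

\begin{proof}
The variety $Z$ is closed in $P_s/B\times V'$, and $f$ is induced by the second
projection. This projection has fibre $\mathbb P^1$, so its second derived
pushforward vanishes on coherent sheaves, and its first derived pushforward
vanishes on the structure sheaf. It follows that $R^if_*\cO_Z=0$ for $i>0$.

We prove normality by induction on $\rho(R)$, following the method of
\cite{Brion01}. If $\rho(R)=0$, then $X_R=V$. Let $\rho(R)>0$, let $\nu$ be the
normalization map of $X'_R$, and let $N$ be the support of the $B$-equivariant
sheaf $\mathcal F=\nu_*\cO/\cO$. We claim that $N$ is $P_s$-stable for every
$s\in I$. If $s$ is not a descent, this holds because $X'_R$ is $P_s$-stable.

Let $s$ be a descent. The sheaf $\mathcal F$ induces a sheaf $\mathcal F_Z$ on
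$Z$, with an exact sequence
\[
0\to\cO_Z\to\tilde\nu_*\cO_{\tilde Z}\to\mathcal F_Z\to0,
\]
where $\tilde\nu:\tilde Z\to Z$ is the normalization. Both $f$ and
$f\tilde\nu$ are proper birational maps onto $X'_{sR}$, which is normal by
induction. The first two sheaves therefore have the same direct image. Since
$R^1f_*\cO_Z=0$, we obtain $f_*\mathcal F_Z=0$. Suppose that an irreducible
component $N_1$ of $N$ is not $P_s$-stable. Then $f$ is generically finite on
$P_s\times^BN_1$. The sections of $\mathcal F_Z$ killed by the ideal of
$P_s\times^BN_1$ form a subsheaf with support $P_s\times^BN_1$, and this
subsheaf has nonzero direct image. This contradiction proves the claim.

It follows that $N$ is $L$-stable. If $V$ is irreducible, then $N$ inherits the
translation symmetry of Lemma \ref{lem:translate}, so $N$ is empty by Corollary
\ref{cor:empty}. In the other cases, $N$ is empty by the definition of $V'$.
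Thus every $X'_R$ is normal, and $Rf_*\cO_Z=\cO_{X'_{sR}}$ for all descents.

We finish by descending induction on the level. If $R$ has no ascents, then
$X_R$ is a linear space. Otherwise, let $s$ be an ascent. The variety
$P_s\times^BX'_{sR}$ is a locally trivial bundle over $\mathbb P^1$ whose fibre
has rational singularities. By what we have just proved, its image $X'_R$ has
rational singularities as well. Rational singularities are Cohen--Macaulay.
\end{proof}

\subsection{The inclusion order}\label{sec:order}
The \emph{quasiparabolic order} on $\Omega_U$ is generated by the relations
$R\le rR$, where $r\in W_I$ is a reflection and $\rho(R)\le\rho(rR)$. We use
two facts about it from \cite{RV}. First, a $W_I$-maximal element is the unique
element of greatest level in its orbit \cite[Section 2]{RV}. Second, if
$R'\le R$ and $s\in I$, then
\begin{equation}\label{eq:lift}
sR\le R\ \Rightarrow\ sR'\le R,\qquad\text{and}\qquad
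R'\le sR'\ \Rightarrow\ R'\le sR;
\end{equation}
see \cite[Lemma 5.7]{RV}. The next theorem contains Theorem \ref{thm:A} (iv).

\begin{theorem}\label{thm:order}
Suppose that $V$ is irreducible. Then $W_I$ acts transitively on $\Omega_U$,
and there is a unique element of level $0$. For $R,R'\in\Omega_U$, the
following are equivalent:
\begin{enumerate}
\item $R'\le R$;
\item $X_R\se X_{R'}$;
\item $e_R\in X_{R'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $R$ has no descents, then $X_R$ is $L$-stable, so $X_R=V$ by Lemma
\ref{lem:translate} and Corollary \ref{cor:empty}. Hence every orbit contains
an element of level $0$. If $\res(R)$ is empty then, in the notation of Section
\ref{sec:elim}, each $\be_j$ is the $\la$-largest root of $U$ orthogonal to
$\be_1,\dots,\be_{j-1}$, since a larger one would lie in $\res(R)$. This
determines $R$, and the first assertion follows.

Clearly (ii) implies (iii). We prove the other implications by descending
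induction on $\rho(R')$. Suppose first that $R'$ has no ascents, so that it is
the unique element of greatest level. Then (i) forces $R=R'$. Suppose that
(iii) holds. The $B$-stable subspace $X_{R'}=H_{R'}$ then contains $\fg_\be$
for $\be\in R$. It also contains the root space of every root attacked by $R$,
because such a root has the form $\be-\ga$ with $\ga\in\Phi_I^+$. Thus
$H_R\se H_{R'}$, so $\rho(R)\ge\rho(R')$ and again $R=R'$.

Now let $s$ be an ascent of $R'$, so that $X_{R'}=P_sX_{sR'}$. Assume (i), and
let $R^+$ be the larger of $R$ and $sR$. We have $sR'\le R^+$ by
\eqref{eq:lift}, so by induction
$X_R\se P_sX_{R^+}\se P_sX_{sR'}=X_{R'}$. This proves (ii).

Assume (iii). For $v\in X_{R'}$, the set
$K_v=\{gB\in P_s/B:g^{-1}v\in X_{sR'}\}$ is nonempty, closed and connected by
Theorem \ref{thm:normal}. It is therefore a point or the whole line. We claim
that $X_{sR'}$ contains $e_R$ or $e_{sR}$. Granting this, induction gives
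$sR'\le R$ or $sR'\le sR$, and in either case $R'\le R$ by \eqref{eq:lift}.

Suppose that $\al_s\notin R$. The group $A=\bigcap_{\be\in R}\ker\be\se T$ fixes
$e_R$, so it preserves $K_{e_R}$. The only roots in $\Z R$ are those in
$\pm R$, so $\al_s$ is nontrivial on $A$. The fixed points of $A$ on $P_s/B$
are therefore $B$ and $\dot sB$, and $K_{e_R}$ contains one of them. The claim
follows because $\dot s^{-1}e_R\in Te_{sR}$.

Suppose that $\al_s\in R$, so that we are in setting (A). All our varieties are
invariant under translation by $V_0$. In particular $v=e_R+e_{-\al_s}$ lies in
$X_{R'}$. The vector $u=e_R-e_{\al_s}$ is fixed by $G_s$, so for $g\in G_s$ we
have $g^{-1}v\in u+c(g)e_{\al_s}+V_0$ for a scalar $c(g)$. This scalar vanishes
at exactly two points of $P_s/B$, because $e_{\al_s}+e_{-\al_s}$ lies in
exactly two Borel subalgebras of $\mathfrak{sl}_2$. If $e_R\notin X_{sR'}$,
then $K_v$ is either empty or equal to this pair of points. Both are
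impossible, so $e_R\in X_{sR'}$.
\end{proof}

\section{Generalized Schubert polynomials}\label{sec:poly}

Let $\Lambda$ be the character lattice of $T$. A closed $T$-stable subvariety
of $V$ has a class in the equivariant Chow ring $\Sym(\Lambda)$ and a class in
the equivariant $K$-ring $\Z[e^\Lambda]$. We normalize these so that the
hyperplane $x_\al=0$ has classes $\al$ and $1-e^{-\al}$.

\begin{defn}
The \emph{generalized Schubert polynomial} $\fS_R$ and the \emph{generalized
Grothendieck polynomial} $\fG_R$ are the classes of $X_R$ in these two rings.
\end{defn}

For $s\in I$, define
\[
\partial_sf=\frac{f-sf}{\al_s},\qquad
\pi_sf=\frac{f-e^{-\al_s}sf}{1-e^{-\al_s}}.
\]
Let $X\se V$ be a $B$-stable subvariety. By localization on
$P_s/B\cong\mathbb P^1$, the pushforward to $V$ of the fundamental class of
$P_s\times^BX$ is $\partial_s[X]$, and the derived pushforward of its structure
sheaf has class $\pi_s[\cO_X]$.

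Let $c:\Sym(\Lambda)\to H^*(L/B)$ send $\mu\in\Lambda$ to the first Chern class
of $L\times^B\C_\mu$. Let $\sigma_w$ be the Schubert class dual to
$\overline{BwB/B}$. For $f$ homogeneous of degree $d$, we have
$c(f)=\sum_{\ell(w)=d}(\partial_wf)\sigma_w$, where
$\partial_w=\partial_{s_1}\cdots\partial_{s_d}$ for a reduced word
$w=s_1\cdots s_d$ \cite{BGG,Dem}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (i) follows from Theorem \ref{thm:main} (iii). By (i), if
$\ell(w)=\rho(R)$ then $\partial_w\fS_R$ is $1$ when $\rho(wR)=0$ and is $0$
otherwise. This proves (iii).

The last assertion of (ii) follows from Theorem \ref{thm:main} (ii). For the
first, we may pass to $V/V_0$, whose weights are the roots of $U$. Degenerate
$X_R$ by replacing each of its equations by the terms of lowest degree in the
variables $x_\al$ with $\al\notin R$. This degeneration is flat and
$T$-equivariant, so it preserves the class. The variety $X_R$ is smooth along
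$Te_R$, with tangent space $H_R$ at each point of this orbit. On the open set
where $x_\be\ne0$ for all $\be\in R$, the limit therefore coincides with $H_R$.
Thus the limit cycle is $H_R$ plus an effective $T$-stable cycle. The class of
an effective $T$-stable cycle is a nonnegative combination of products of
weights, as one sees by degenerating further to coordinate subspaces
\cite[Section 1.7]{KM}.
\end{proof}

In the setting of Theorem \ref{thm:order}, every element is reached from the
maximal element by descents. Theorem \ref{thm:B} then computes all the $\fS_R$
from the product over a single Rothe diagram.

To state the analogue of Billey's formula \cite{Billey}, suppose that $V$ is
irreducible, and let $R_0$ be the element of level $0$. Write
$R=s_1\cdots s_lR_0$ with $s_j\in I$ and $l=\rho(R)$, and put
$R^j=s_j\cdots s_lR_0$ and $R^{l+1}=R_0$. By Lemma \ref{lem:descent} (ii), we
have $\res(R^j)=s_j\res(R^{j+1})\sqcup\{\delta'_j\}$ for a root $\delta_j'$. The
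roots $\delta_j=s_1\cdots s_{j-1}\delta'_j$ for $1\le j\le l$ then enumerate
$\res(R)$.

\begin{theorem}\label{thm:more}
Suppose that $V$ is irreducible, and let $R,R'\in\Omega_U$.
\begin{enumerate}
\item We have $\pi_s\fG_R=\fG_{sR}$ if $s$ is a descent of $R$, and
$\pi_s\fG_R=\fG_R$ for all other $s\in I$. If $H_R$ is $B$-stable, then
$\fG_R=\prod_{\al\in\res(R)}(1-e^{-\al})$.
\item Let $m=\rho(R')$. Modulo the ideal $(R)\se\Sym(\Lambda)$ generated by
$R$, we have
\[
\fS_{R'}\equiv\sum\delta_{j_1}\cdots\delta_{j_m},
\]
where the sum is over all $j_1<\dots<j_m$ such that
$s_{j_1}\cdots s_{j_m}R_0=R'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorems \ref{thm:main} and \ref{thm:normal}.

We prove (ii) by induction on $l$. Suppose that $l=0$. If $R'=R_0$, both sides
equal $1$. Otherwise $X_{R'}$ is disjoint from $Te_{R_0}$ by Theorem
\ref{thm:order}. The equivariant Chow ring of this orbit is
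$\Sym(\Lambda)/(R_0)$, so $\fS_{R'}\in(R_0)$, as required.

Let $l>0$ and $s=s_1$. Since $\partial_s\fS_{R'}$ is $s$-invariant, we have
\[
\fS_{R'}=s(\fS_{R'})+\al_s\,s(\partial_s\fS_{R'}).
\]
The reflection $s$ maps the ideal $(sR)$ to $(R)$, and
$\al_s\equiv\delta_1\bmod(R)$ by Lemma \ref{lem:descent} (ii). Now apply
Theorem \ref{thm:B} (i) and the inductive hypothesis for $sR$. The first
summand gives the terms with $j_1>1$. The second gives the terms with $j_1=1$,
which can occur only if $s$ is a descent of $R'$.
\end{proof}

Finally, we transfer the results to the flag variety. For $v\in V$, put
\[
Y_R(v)=\{gB\in L/B:g^{-1}v\in X_R\}.
\]

\begin{cor}\label{cor:flag}
Suppose that $V$ is irreducible, and let $v\in V$ be general. Then $Y_R(v)$ is
irreducible and normal, with rational singularities. It has codimension
$\rho(R)$ in $L/B$, and
\[
[Y_R(v)]=\sum_{\ell(w)=\rho(R),\ wR=R_0}\sigma_w.
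\]
\end{cor}

\begin{proof}
The set $Y_R(v)$ is the fibre over $v$ of the proper map
$p_R:L\times^BX_R\to V$. We show by induction on the level that all fibres of
$p_R$ are nonempty and connected. This is clear for $R_0$. If $s$ is a descent
of $R$, then $p_R$ factors as
\[
L\times^BX_R\to L\times^{P_s}X_{sR}\to V.
\]
The first map is surjective with connected fibres, by Theorem \ref{thm:normal}.
The fibres of the second are images of the fibres of $p_{sR}$, so they are also
nonempty and connected. This completes the induction.

The source of $p_R$ has rational singularities. By generic smoothness applied
to a resolution, so does the general fibre, which is therefore normal. Being
connected, it is irreducible, and it has codimension $\rho(R)$. It is the
scheme-theoretic inverse image of the Cohen--Macaulay variety $L\times^BX_R$
under the section of $L\times^BV$ defined by $v$, so its class is $c(\fS_R)$.
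The formula follows from Theorem \ref{thm:B} (iii).
\end{proof}

\begin{exa}
In setting (A), suppose that $H_R$ is $B$-stable. Then $Y_R(v)$ is a regular
semisimple Hessenberg variety \cite{DPS}, with class
$c(\prod_{\al\in\res(R)}\al)$. The maximal orthogonal bases of types $E_7$ and
$E_8$ have levels $14$ and $28$ \cite[Table 1]{GX}, so we obtain Hessenberg
varieties of these codimensions whose Schubert expansions are explicit and
multiplicity-free. For results on Schubert expansions of Hessenberg varieties
in type $A$, see \cite{AT,CPSU}. By Brion's theorem on multiplicity-free
subvarieties \cite{Brion03}, each $Y_R(v)$ degenerates flatly to a reduced
union of Schubert varieties.
\end{exa}

\section{Concluding remarks}\label{sec:conc}

\begin{rmk}
For the four triples in \eqref{eq:four}, we have proved Theorem \ref{thm:B} and
parts (i) and (ii) of Theorem \ref{thm:A} in full, and part (iii) on the open
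set $V'$. Irreducibility of $V$ is what allows us to exclude an $L$-stable
non-normal locus in Corollary \ref{cor:empty}. We expect parts (iii) and (iv)
of Theorem \ref{thm:A} to hold for these triples too.
\end{rmk}

\begin{rmk}
Theorem \ref{thm:B} (ii) shows that $\fS_R$ has a positive expansion in which
the Rothe diagram gives one term, but it does not describe the other terms. For
permutations and perfect matchings these are pipe dreams \cite{KM,HMP,MP}. We
do not know a comparable rule in the non-spherical cases, apart from the
congruences of Theorem \ref{thm:more} (ii). A related problem is to find a
Gr\"obner basis for the ideal of $X_R$. Elimination provides $\rho(R)$ natural
equations, namely the numerators of the functions $x^{(k+1)}_\al$ for
$\al\in\res(R)$, and $X_R$ is an irreducible component of their zero set.
\end{rmk}

\end{document}
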